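\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Approximation Schemes for Bend Minimization in the Kandinsky Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Kandinsky drawing} of a plane graph, vertices are squares of equal
size and edges are orthogonal polylines, several of which may leave a vertex on
the same side. Minimizing the number of bends is NP-hard, and the best known
approximation ratio has been two since 2003. We show that, for every $\eps>0$,
a drawing with at most $(1+\eps)\OPT$ bends can be computed in expected
quasi-polynomial time. For graphs with $m$ edges, $(1+\eps)\OPT+\eps m$ bends
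can be achieved in expected polynomial time, and a single min-cost flow
achieves $\frac32\OPT$. For \emph{planar confluent orthogonal drawings}, the
directed variant of the model, we minimize the number of bends and the split
complexity exactly in polynomial time, also in the (quasi-)upward case.

\keywords{plane graphs, Kandinsky drawings, bend minimization, approximation
schemes, confluent orthogonal drawings}
\end{abstract}

\section{Introduction}

We study orthogonal drawings of \emph{plane graphs}, so the rotation system and
the outer face are part of the input. For maximum degree four, a min-cost flow
yields a drawing with the fewest bends~\cite{tamassia}. The standard extension
to arbitrary degrees is the \emph{Kandinsky model} of F\"o\ss meier and
Kaufmann~\cite{fk}. Vertices are squares of equal size centered on a coarse
grid, edges are orthogonal polylines on a finer grid, and several edges may
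leave a vertex on the same side. As usual, every face must contain a cell of
the coarse grid. We write $\OPT$ for the minimum number of bends in a Kandinsky
drawing of a given plane graph with $n$ vertices and $m$ edges.

Computing $\OPT$ was first claimed to be a min-cost flow problem as
well~\cite{fk}. Eiglsperger~\cite{eiglsperger} found a flaw in the reduction
and gave a 2-approximation. Another 2-approximation is due to Barth et
al.~\cite{barth}, and a restricted model can be optimized exactly~\cite{bdd}.
Bl\"asius et al.~\cite{bbr} proved that the problem is NP-hard and solved it in
$2^{O(\sqrt n\log n)}$ time. To our knowledge, no ratio below two was known,
even in quasi-polynomial time. If the embedding may be chosen, then it is
NP-hard to decide whether bends can be avoided~\cite{gt}, which rules out any
ratio.

Cornelsen and Diatzko~\cite{cd} introduced a directed variant that generalizes
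planar L-drawings~\cite{chaplick}. In a \emph{planar confluent orthogonal
drawing (PCOD)}, each edge leaves its tail vertically and enters its head
horizontally, and edges on the same side of a vertex share part of a segment.
The \emph{split complexity} is the least $s$ such that every edge has at most
$2s+1$ bends. A PCOD is \emph{quasi-upward} if all edges leave their tails to
the top, and \emph{upward} if no edge ever runs downward. Cornelsen and Diatzko
bounded the split complexity for several classes of digraphs, optimized it with
an ILP, and treated upward PCODs of plane $st$-graphs in linear time. They
asked whether the number of bends or the split complexity can be minimized
efficiently in general.

Planar problems are often approximated by optimizing pieces of small treewidth
independently~\cite{baker}; see~\cite{mwz} for valued constraint satisfaction
and~\cite{near} for near-orthogonal drawings. There are two obstacles to doing
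so here. First, drawings may spiral, so two pieces may disagree by many right
angles along their common boundary. Second, $\OPT$ may be much smaller than
$m$, so we cannot afford even one bend on every edge between two pieces.

\paragraph{Our Contribution.}
Our main result is a quasi-polynomial-time approximation scheme for Kandinsky
bend minimization on all plane graphs (Theorem~\ref{thm:main}). Hence, the
problem is not APX-hard unless NP has randomized quasi-polynomial-time
algorithms. The same method gives $(1+\eps)\OPT+\eps m$ bends in polynomial
time, and thus a polynomial-time scheme if the average degree exceeds four by a
constant (Corollary~\ref{cor:dense}). Both schemes are randomized; their
guarantees always hold, and their running times hold in expectation. We also
give a deterministic $\frac32$-approximation (Theorem~\ref{thm:32}) and an
exact algorithm with running time $2^{O(\OPT)}m^{O(1)}$
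(Theorem~\ref{thm:exact}). Finally, we answer the question of Cornelsen and
Diatzko for fixed embeddings: both parameters can be minimized in polynomial
time for general, quasi-upward, and upward PCODs (Theorem~\ref{thm:pcod}).

We use the known correspondence between planar flows and
potentials~\cite{knk}, the round-or-cut method~\cite{carr}, and padded
decompositions~\cite{kpr,aggnt}. The central step turns a random drawing into
one that stays close to the mean at almost no cost
(Lemma~\ref{lem:average}). It is inspired by the fact that scalar variational
problems have the same infimum as their
convexifications~\cite{dacorogna,krz}, and by the swapping of height functions
in the theory of random surfaces~\cite{sheffield}.

\section{Preliminaries}\label{sec:prel}

Throughout, $G$ is a connected plane graph with $m\ge2$ edges. We write
$t^+=\max\{t,0\}$, and $[A]$ is $1$ if the statement $A$ holds and $0$
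otherwise. Each edge has two \emph{darts} $d$ and $\bar d$, one leaving each
end vertex. The counter-clockwise successor of $d$ around its vertex is $d'$.

A \emph{(Kandinsky) representation} assigns three integers to each dart $d$.
The \emph{angle} $a(d)\ge0$ is the angle from $d$ to $d'$ in multiples of
$\pi/2$. The \emph{rotation} $\rho(d)=-\rho(\bar d)$ is the number of left
turns minus the number of right turns on the edge, traversed in the direction
of $d$. The \emph{mark} $\kappa(d)\in\{-1,0,1\}$, if nonzero, reserves the
first bend for $d$ and tells whether it is a left turn ($1$) or a right turn
($-1$). The following must hold.
\begin{enumerate}
\item[(i)] The angles at each vertex sum to $4$.
\item[(ii)] The sum of $2-a(d)+\rho(d)$ over the darts that have a given face
on their left is $4$ for an inner face and $-4$ for the outer face.
\item[(iii)] If $a(d)=0$, then $\kappa(d)=-1$ or $\kappa(d')=1$.
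\end{enumerate}
The number of bends on the edge of $d$ is
\begin{equation}\label{eq:edge}
|\kappa(d)|+|\kappa(\bar d)|+|\rho(d)-\kappa(d)+\kappa(\bar d)|.
\end{equation}
Every Kandinsky drawing yields a representation with at most as many bends, and
every representation can be drawn with these bends in polynomial
time~\cite{fk}; see also \cite[Sect.~2.2]{bbr}.

A \emph{port} is a maximal sequence of consecutive darts at a vertex that are
separated by zero angles. By~(iii), once a dart in a port has a mark other than
$-1$, all later darts in the port have mark $1$. Deleting a mark does not
increase~\eqref{eq:edge}. So we may assume that the representation is
\emph{normal}, i.e., the marks in each port read $-1,\dots,-1,0,1,\dots,1$ with
exactly one zero. A vertex $v$ has at most four ports, and therefore
\begin{equation}\label{eq:lower}
\OPT\ge\textstyle\sum_v(\deg(v)-4)^+.
\end{equation}

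We use the following known tools.
\begin{enumerate}
\item[(T1)] Let integer variables range over an interval of polynomial length.
A sum of arbitrary functions of single variables and of convex functions of
differences of two variables can be minimized in polynomial time by a minimum
cut. The functions may take the value $\infty$~\cite{ishikawa,aho}.
\item[(T2)] Consider a planar graph with a rooted spanning tree. If the tree
has depth at most $R$, then a tree decomposition of width $O(R)$ can be
computed in polynomial time~\cite{rs}. For any nonnegative vertex weights, one
can find two tree paths starting at the root whose removal leaves only
components with at most $2/3$ of the weight~\cite{lt}.
\item[(T3)] There is a constant $\beta$ with the following
property~\cite{kpr,aggnt}. For a planar graph with nonnegative edge lengths and
$R>0$, one can sample in polynomial time a partition of the vertices into
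\emph{clusters} such that any two vertices of a cluster have distance at most
$R$ in the graph. For every $t\ge0$, a given ball of radius $t$ meets more than
one cluster with probability at most $\beta t/R$.
\item[(T4)] Let $Q$ be a pointed polyhedron whose vertices and extreme rays
have polynomial encoding length. Using polynomially many linear optimizations
over $Q$, one can either write a given rational point as a convex combination
of polynomially many vertices plus a vector of the recession cone, or separate
it from $Q$ by an inequality of polynomial encoding length. Moreover, if each
point queried by the ellipsoid method is answered by a violated inequality of
polynomial encoding length, then after polynomially many queries the answers
form an infeasible system \cite[Ch.~6]{gls}.
\end{enumerate}

\section{Height Representation}\label{sec:heights}

Fix a \emph{reference} representation $(a_0,\kappa_0,\rho_0)$ with $O(m^2)$
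bends. To obtain one, choose angles and marks at each vertex subject to (i) and
(iii). Then solve (ii) for the rotations along a spanning tree of the dual,
which is possible by Euler's formula. Let $G^\circ$ be the plane graph on the
darts that has an \emph{angle edge} from $d$ to $d'$ for each dart and a
\emph{link} between $d$ and $\bar d$ for each edge of $G$.

\begin{lemma}\label{lem:heights}
Integers $a(d)$ and $\rho(d)=-\rho(\bar d)$ fulfill (i) and (ii) if and only if
there are integer \emph{heights} $\theta(d)$ such that, for all darts $d$,
\[
a(d)=a_0(d)+\theta(d')-\theta(d)\quad\text{and}\quad
\rho(d)=\rho_0(d)+\theta(\bar d)-\theta(d).
\]
\end{lemma}
\begin{proof}
Put $a-a_0$ on the angle edges and $\rho-\rho_0$ on the links. The faces of
$G^\circ$ correspond to the vertices and faces of $G$. Conditions (i) and (ii)
say that the signed sum around each of them vanishes. Equivalently, the signed
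sum vanishes on every cycle, i.e., the values are differences of a potential.
\qed
\end{proof}

The \emph{outer height} $g(d)=\theta(d)+\kappa(d)$ describes the direction of a
dart after its marked bend. The \emph{outer angle} is
\[
\alpha(d)=a_0(d)+g(d')-g(d)=a(d)+\kappa(d')-\kappa(d).
\]
The outer angles at a vertex sum to $4$. We call $(g,\kappa)$ \emph{valid} at a
vertex if the resulting angles $a(d)$ there are nonnegative and fulfill~(iii).
Representations correspond to pairs that are valid at all vertices.
By~\eqref{eq:edge}, their number of bends is
\begin{equation}\label{eq:bends}
\textstyle\sum_d|\kappa(d)|+\sum_{\{d,\bar d\}}|\rho_0(d)+g(\bar d)-g(d)|.
\end{equation}
Since $\OPT=O(m^2)$, the heights and outer heights of an optimal representation
can be shifted into $[0,\Lambda]$ for some $\Lambda=O(m^3)$.

At vertices of degree at most four, the marks can be replaced by the convex
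function $\varphi(\alpha)=(1-\alpha)^++(-1-\alpha)^+$ of the outer angles.

\begin{lemma}\label{lem:small}
Let $v$ be a vertex, and let all sums range over the darts at $v$.
\begin{enumerate}
\item[(a)] If $(g,\kappa)$ is valid at $v$, then
$\sum\varphi(\alpha(d))\le\sum|\kappa(d)|$.
\item[(b)] If $\deg(v)\le4$, then for any integers $g(d)$ with outer angles
$\alpha(d)$ there is a valid pair $(\tilde g,\kappa)$ at $v$ with
$\sum|\kappa(d)|+\sum|\tilde g(d)-g(d)|\le\sum\varphi(\alpha(d))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (iii), $a(d)+[\kappa(d)=-1]+[\kappa(d')=1]\ge1$. Thus,
$1-\alpha(d)\le[\kappa(d)=1]+[\kappa(d')=-1]$. Since $\alpha(d)\ge-1$, the
right-hand side also bounds $\varphi(\alpha(d))$. In the sum, each mark is
counted once.

(b) We use induction on $\sum\varphi(\alpha(d))$. If all outer angles are
positive, no marks are needed. Otherwise, some outer angle is at most $0$ and
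another one is at least $2$. If two such angles are adjacent, we move one unit
from the larger to the smaller one by changing the outer height of a common
dart by one. This decreases $\sum\varphi(\alpha(d))$ by at least one.

If no two such angles are adjacent, then $v$ has four darts $d_1,\dots,d_4$
with outer angles $(1-j,1,1+j,1)$ for some $j\ge1$. For $j\ge3$, we move one
unit from the third to the first angle by changing two outer heights. This
decreases the sum by two. For $j=1$, the mark $\kappa(d_1)=1$ yields the angles
$(1,1,2,0)$. For $j=2$, the marks $\kappa(d_1)=1$ and $\kappa(d_2)=-1$ yield
$(1,0,3,0)$. Both are valid and use $j=\varphi(1-j)$ marks.
\qed
\end{proof}

\paragraph{The Height Graph.}
For each vertex of degree at least five, we contract its angle edges in
$G^\circ$ to a single node, called a \emph{hub}. The resulting planar
multigraph is $H=(V,E)$. It has at most $3m$ edges. A link is \emph{special} if
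it is incident to a hub.

A \emph{type} of a hub $v$ is a normal choice of angles and marks at $v$ that
fulfills (i) and (iii). It is determined by at most four nonzero angles and at
most four unmarked darts, so there are $O(\deg(v)^8)$ types. We fix a
\emph{default type} for each hub. If $d_1,d_2,\dots$ are the darts at $v$ in
counter-clockwise order, then a type determines the offsets
\[
\omega(d_i)=g(d_i)-\theta(d_1)
=\kappa(d_i)+\textstyle\sum_{j<i}(a(d_j)-a_0(d_j))\in[-5,5].
\]

A \emph{solution} $(h,\tau)$ consists of heights $h\colon V\to\Z$ and a type
for each hub. Direct each link arbitrarily. For an edge $e=(u,v)$ of $H$, let
\[
z_e(h)=h(v)-h(u)+
\begin{cases}
a_0(d)-1&\text{if $e$ is the angle edge $(d,d')$,}\\
\rho_0(d)&\text{if $e$ is the link $(d,\bar d)$.}
\end{cases}
\]
So $z_e=0$ stands for a right angle or a straight edge. The \emph{base cost}
$f_e(h)$ is $\varphi(z_e+1)=(-z_e)^++(-2-z_e)^+$ for an angle edge and $|z_e|$
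for a link. The \emph{cost} $F_e(h,\tau)$ equals $f_e(h)$ unless $e$ is
special. For a special link $e=(d,\bar d)$, it is
\[
F_e(h,\tau)=|\kappa(d)|+|\kappa(\bar d)|+|z_e(h)+\omega(\bar d)-\omega(d)|,
\]
where $\kappa$ and $\omega$ are given by $\tau$ at a hub and are zero at any
other node. Let $\cost(h,\tau)=\sum_eF_e(h,\tau)$. We use the same formulas for
real heights. For fixed types, $F_e$ is a convex function of $z_e$ that is
linear between consecutive integers, and
\begin{equation}\label{eq:12}
|F_e(h,\tau)-f_e(h)|\le12\cdot[e\text{ special}].
\end{equation}

\begin{lemma}\label{lem:solutions}
There is a solution of cost at most $\OPT$ with heights in $[0,\Lambda]$.
Conversely, given types $\tau$ and an interval $I$ of polynomial length, one
can compute in polynomial time a representation that has at most
$\cost(y,\tau)$ bends for every $y\colon V\to I$ with real values.
\end{lemma}
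\begin{proof}
Take an optimal normal representation. Let $h(v)=\theta(d_1)$ for each hub and
$h(d)=g(d)$ for all other nodes. By~\eqref{eq:bends} and
Lemma~\ref{lem:small}(a), the cost is at most $\OPT$.

Conversely, let $t$ be uniform in $[0,1)$. The difference
$\lfloor y(v)+t\rfloor-\lfloor y(u)+t\rfloor$ is $y(v)-y(u)$ rounded up or
down, and its mean is $y(v)-y(u)$. Thus, the solution
$(\lfloor y+t\rfloor,\tau)$ has expected cost $\cost(y,\tau)$. By~(T1), we find
integer heights that are at least as good. The types define valid pairs at the
hubs, and we apply Lemma~\ref{lem:small}(b) at all other vertices. Changing an
outer height by one increases~\eqref{eq:bends} by at most one.
\qed
\end{proof}

\section{Some Initial Results}\label{sec:initial}

We first let all marked bends turn in the same direction, as in the restricted
model of Bertolazzi et al.~\cite{bdd}, but we do not restrict the angles.

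\begin{theorem}\label{thm:32}
A Kandinsky drawing with at most $\frac32\OPT$ bends can be computed by one
min-cost flow computation.
\end{theorem}
\begin{proof}
Among all integer $g$ whose outer angles are nonnegative, minimize
\[
\Psi(g)=\textstyle\sum_d(1-\alpha(d))^+
+\sum_{\{d,\bar d\}}|\rho_0(d)+g(\bar d)-g(d)|.
\]
By Lemma~\ref{lem:heights}, this is Tamassia's flow problem~\cite{tamassia} in
which an angle may also be zero at a cost of one. Let
$\kappa(d)=[\alpha(d)=0]$. Then $a(d)=\max\{\alpha(d),1\}-\kappa(d')$, so
$(g,\kappa)$ is valid and has $\Psi(g)$ bends.

Now consider an optimal normal representation with heights $\theta$ and $k$
marks. An outer angle $\alpha(d)$ is negative only if $a(d)=1$, $\kappa(d)=1$,
and $\kappa(d')=-1$. In this case, consider the marks $1$ in the port of $d$
and the marks $-1$ in the port of $d'$, and delete the smaller of these two
sets. The sets considered for different $d$ are disjoint, so at most $k/2$
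marks are deleted. Let $\tilde\kappa$ be the remaining marks and let
$\tilde g=\theta+\tilde\kappa$. Within each port, $\tilde\kappa$ is still
nondecreasing. Hence, all outer angles of $\tilde g$ are nonnegative.

Between the originally unmarked darts of two consecutive ports, the outer
angles of $\tilde g$ have a positive sum. So a vertex $v$ with $p$ ports has at
most $\deg(v)-p$ zero outer angles, which is its original number of marks.
Thus, the first sum in $\Psi(\tilde g)$ is at most $k$. The second sum is at
most $(\OPT-k)+k/2$. Since $k\le\OPT$, we get $\Psi(\tilde g)\le\frac32\OPT$.
\qed
\end{proof}

Zero angles can save bends at vertices of degree four. Nevertheless, only the
hubs make the problem hard.

\begin{theorem}\label{thm:exact}
A bend-minimum Kandinsky drawing can be computed in time $2^{O(\OPT)}m^{O(1)}$,
and in polynomial time if the number of vertices of degree at least five is
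bounded.
\end{theorem}
\begin{proof}
Try all types and apply Lemma~\ref{lem:solutions}. A hub $v$ has
$O(\deg(v)^8)\le2^{O(\deg(v)-4)}$ types, so the claim follows
from~\eqref{eq:lower}.
\qed
\end{proof}

\section{Approximation Schemes}\label{sec:schemes}

\begin{theorem}\label{thm:main}
For every $0<\eps<1$, there are randomized algorithms that compute a Kandinsky
drawing of a plane graph with
\begin{enumerate}
\item[(a)] at most $(1+\eps)\OPT$ bends in expected time
$m^{O(\eps^{-16}\log m)}$, and
\item[(b)] at most $(1+\eps)\OPT+\eps m$ bends in expected time
$m^{O(\eps^{-15})}$.
\end{enumerate}
\end{theorem}

We prove both variants together. The ellipsoid method proposes fractional
heights and a budget for each edge. From these we derive edge lengths and
partition $H$ into clusters of bounded diameter. For each cluster, we find
either a violated inequality or a random solution whose mean is the proposed
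heights (Lemma~\ref{lem:cluster}). We modify each random solution so that it
stays close to its mean (Lemma~\ref{lem:average}). Then the clusters can be
glued at little cost (Lemma~\ref{lem:round}).

Let $S$ be the set of special links in variant~(a), and let $S=E$ in
variant~(b). Let $\delta>0$ be a small constant multiple of $\eps$ such that
$1/\delta$ is an integer, and put
\[
N=4\delta^{-6},\qquad K=N^2/\delta,\qquad R=3K/\delta^2=48\delta^{-15}.
\]
All constants hidden in $O(\delta)$ are absolute. For $C\subseteq V$, let
$E(C)$ be the set of edges with both ends in $C$, and let $\cost_C$ be their
total cost.

\paragraph{Points and Lengths.}
A \emph{point} is a pair $p=(x,c)\in\mathbb R^V\times\mathbb R^E$ with
\begin{equation}\label{eq:base}
0\le x(v)\le\Lambda,\qquad c_e\ge0,\qquad
c_e\ge f_e(x)-12\cdot[e\text{ special}].
\end{equation}
These are linear constraints, since $f_e$ is a maximum of at most three affine
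functions. A solution $(h,\tau)$ with heights in $[0,\Lambda]$ defines the
\emph{solution point} with $x=h$ and $c_e=F_e(h,\tau)$. A \emph{separating
inequality} for $p$ is a linear inequality of polynomial encoding length that
is violated by $p$ and fulfilled by all solution points.

Let $\tilde c_e=c_e+13\cdot[e\in S]$, so that
$\tilde c_e\ge f_e(x)+[e\in S]$. The \emph{length} of $e$ is
\[
w_e(p)=
\begin{cases}
z_e(x)+2\tilde c_e&\text{if $e$ is an angle edge,}\\
\tilde c_e&\text{if $e$ is a link.}
\end{cases}
\]
It is an affine function of $p$. For a set $A$ of edges, let
$w_A(p)=\sum_{e\in A}w_e(p)$. Every point fulfills
\begin{align}
w_e(p)&\ge|z_e(x)|+[e\in S],\label{eq:W1}\\
f_e(y)&\le4\tilde c_e
\quad\text{whenever }|z_e(y)-z_e(x)|\le w_e(p).\label{eq:W2}
\end{align}
For links, this is immediate. For angle edges, \eqref{eq:W1} follows from
$z+2(-z)^+=|z|$, and \eqref{eq:W2} holds since $z_e(y)\ge-2\tilde c_e$. So the
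length bounds the deviation of an edge from its default shape, and it also
bounds a range in which the edge can be deformed cheaply.

\begin{lemma}\label{lem:cluster}
Let $p=(x,c)$ be a rational point, and let $C$ be a set of nodes whose pairwise
distances with respect to $w(p)$ are at most $R$. Within the time bound of
Theorem~\ref{thm:main}, one can compute either a separating inequality for $p$,
or a distribution with polynomial support of real heights $h$ and types $\tau$
on $C$ such that, for all $v\in C$,
\begin{gather*}
\Ex\,h(v)=x(v),\qquad \Ex\,|h(v)-x(v)|\le2R,\\
\Ex\,\cost_C(h,\tau)\le\textstyle\sum_{e\in E(C)}c_e+48\delta\,|S\cap E(C)|.
\end{gather*}
\end{lemma}
\begin{proof}
Choose $r\in C$. Let $U\supseteq C$ be the ball of radius $R$ around $r$, and
let $T$ be a shortest-path tree of $H[U]$ rooted at $r$, both with respect to
$w(p)$. We keep $U$ and $T$ fixed when we consider other points. Let $\pi(v)$
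be the set of edges on the tree path from $r$ to $v$. Let $h_0$ be the heights
on $U$ with $h_0(r)=0$ and $z_e(h_0)=0$ for all tree edges $e$.

A \emph{local solution} consists of integer heights in $[-\Lambda,\Lambda]$ on
$U$ with $h(r)=0$ and of types for the hubs in $U$. We will define a family of
\emph{admissible} local solutions and an affine function $b$ with three
properties.
\begin{enumerate}
\item[(A)] Let $q$ be the solution point of $(h,\tau)$. Then there are types
$\tilde\tau$ such that $(h-h(r),\tilde\tau)$ is admissible on $U$ and
$\cost_C(h,\tilde\tau)\le b(q)$.
\item[(B)] $b(p)\le\sum_{e\in E(C)}c_e+48\delta\,|S\cap E(C)|$.
\item[(C)] A nonnegative multiple of $\cost_C$ plus arbitrary functions of
single heights can be minimized over the admissible local solutions within the
time bound.
\end{enumerate}

\paragraph{Variant (b).}
All local solutions are admissible, and $b=\sum_{e\in E(C)}c_e$. All lengths
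are at least one by~\eqref{eq:W1}, so $T$ has depth at most $R$. By~(T2),
dynamic programming over heights and types yields~(C) in time $m^{O(R)}$.

\paragraph{Variant (a).}
We decompose $U$ into a hierarchy of \emph{regions}, starting with the region
$U$. For a region $\Omega$, apply (T2) to $H[U]$ and $T$, with weight one on
$\Omega$ and zero elsewhere. Let $P_\Omega$ be the set of nodes of $\Omega$ on
the two paths. The children of $\Omega$ are the components of
$H[\Omega\setminus P_\Omega]$. The hierarchy has at most $D=O(\log m)$ levels.

Let $W_\Omega$ be the union of $P_\Omega$ and the corresponding sets of all
ancestors of $\Omega$. By induction, all neighbors of $\Omega$ in
$U\setminus\Omega$ lie in $W_\Omega$, and $W_\Omega$ induces a subtree of $T$
that contains $r$. Let $\Pi_\Omega$ be the edge set of this subtree. It is
covered by $2D$ tree paths starting at $r$, so $w_{\Pi_\Omega}(p)\le2RD$. The
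\emph{load} of $\Omega$ in a local solution is
\[
\textstyle\sum_{e\in\Pi_\Omega}\bigl(|z_e(h)|+[e\in S]\bigr).
\]
It depends only on the heights on $W_\Omega$, and the load of a child is at
least that of its parent. Let $M=2RD/\delta$. A local solution is admissible if
all hubs in regions of load greater than $M$ have their default types.

For $v\in P_\Omega$, write $\Pi(v)=\Pi_\Omega$, and let
\[
b=\sum_{e\in E(C)}c_e+\frac{24}{M}\sum_{(u,v)\in S\cap E(C)}
\bigl(w_{\Pi(u)}+w_{\Pi(v)}\bigr).
\]
Then (B) holds. For (A), reset the types in all regions of load greater than
$M$. This affects only special links, each by at most $24$
by~\eqref{eq:12}. If the type of $v$ is reset, then $w_{\Pi(v)}(q)>M$
by~\eqref{eq:W1}. So the second term of $b(q)$ pays for the change.

For (C), we process a region $\Omega$ after heights and types have been fixed
on $W_\Omega\setminus P_\Omega$. We take the best of the following options.
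\begin{itemize}
\item Give default types to all hubs in $\Omega$, and optimize the heights on
$\Omega$ by~(T1).
\item Choose heights and types on $P_\Omega$ such that the load of $\Omega$ is
at most $M$, and process the children of $\Omega$ independently.
\end{itemize}
Every outcome is admissible. Conversely, every admissible local solution is
covered: use the second option as long as the load is at most $M$, and then the
first one. If the load is at most $M$, then the heights on $W_\Omega$ are
determined by integers $z_e$, $e\in\Pi_\Omega$, whose absolute values sum to at
most $M$. Moreover, $W_\Omega$ then contains at most $M+1$ hubs, since the tree
edge from a hub to its parent is special. Hence, there are $m^{O(M)}$ recursive
calls.

\paragraph{The Test.}
Let $Q$ be the convex hull of the vectors
\[
\bigl((h(v))_{v\in C},\ (|h(v)-h_0(v)|)_{v\in C},\ \cost_C(h,\tau)\bigr)
\]
of all admissible local solutions, closed under increasing the last $|C|+1$
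coordinates. By~(C), we can optimize linear functions over $Q$. Consider the
affine map
\[
A(x,c)=\bigl((x(v)-x(r))_{v\in C},\ (w_{\pi(v)}(x,c))_{v\in C},\ b(x,c)\bigr).
\]
For the solution point $q$ of $(h,\tau)$, inequality~\eqref{eq:W1} gives
$|h(v)-h(r)-h_0(v)|\le\sum_{e\in\pi(v)}|z_e(h)|\le w_{\pi(v)}(q)$. Together
with~(A), this shows $A(q)\in Q$.

Apply (T4) to $A(p)$. If $A(p)\notin Q$, then composing the resulting
inequality with $A$ gives a separating inequality for $p$. Otherwise, we obtain
a distribution on vertices of $Q$. For each of them we recover a local solution
by~(C), fixing the heights on $C$. This distribution fulfills
$\Ex\,h(v)=x(v)-x(r)$, $\Ex\,|h(v)-h_0(v)|\le R$, and
$\Ex\,\cost_C\le b(p)$. In particular, $\Ex\,|h(v)-\Ex\,h(v)|\le2R$. Adding
$x(r)$ to all heights completes the proof.
\qed
\end{proof}

A sample from Lemma~\ref{lem:cluster} may deviate from $x$ by about the
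diameter of the cluster, which is too much for gluing. The mean $x$ itself does
not deviate, but it comes without types. The next lemma provides both.

\begin{lemma}\label{lem:average}
Let $(h,\tau)$ be random heights and types on $C$ with finite support such that
$\Ex\,h(v)=x(v)$ and $\Ex\,|h(v)-x(v)|\le2R$ for all $v\in C$. Then there are
random real heights $y$ and types $\sigma$ on $C$ such that
\begin{enumerate}
\item[(a)] $\Pr(|y(v)-x(v)|>\delta R)\le2\delta$ for all $v\in C$,
\item[(b)] $\Ex\,F_e(y,\sigma)\le\Ex\,F_e(h,\tau)$ for all non-special
$e\in E(C)$, and
\item[(c)] $\Ex\,F_e(y,\sigma)\le(1+24\delta)\,\Ex\,F_e(h,\tau)+384\delta$ for
all special $e\in E(C)$.
\end{enumerate}
Given the distribution, $\sigma$ can be sampled in expected polynomial time.
\end{lemma}
\begin{proof}
We first bound the deviations from $x$ without changing the mean. Then we
combine $N$ independent samples by sorting.

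\paragraph{Truncation.}
Write $h-x=\xi_1+\xi_2$, where $\xi_1(v)$ is $h(v)-x(v)$ clamped to
$[-2R/\delta,2R/\delta]$. By Markov's inequality,
$\Pr(\xi_2(v)\ne0)\le\delta$. Let $\zeta=\Ex\,\xi_2/(2\delta)$, so that
$|\zeta(v)|\le R/\delta$. With probability $1/(1+2\delta)$, let
$(h^*,\tau^*)=(x+\xi_1,\tau)$. Otherwise, let $h^*=x+\zeta$ with default types.
Then $\Ex\,h^*=x$ and $|h^*(v)-x(v)|\le2R/\delta$.

Consider an edge $e=(u,v)\in E(C)$. Let $t_i=\xi_i(v)-\xi_i(u)$, and let $f(t)$
be the base cost of $e$ when $z_e=z_e(x)+t$. Both $\xi_1$ and $\xi_2$ are
nondecreasing functions of $h-x$, so $t_1t_2\ge0$. By convexity,
\[
f(t_1)+f(t_2)\le f(t_1+t_2)+f(0).
\]
We have $t_2=0$ with probability at least $1-2\delta$. Remove this much
probability from the value $0$ and apply Jensen's inequality to the rest. This
gives
\[
2\delta\,f\bigl(\Ex\,t_2/(2\delta)\bigr)\le\Ex\,f(t_2)-(1-2\delta)f(0).
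\]
Combining the two inequalities yields
$(1+2\delta)\,\Ex\,f_e(h^*)\le\Ex\,f_e(h)+2\delta f_e(x)$. Since
$f_e(x)\le\Ex\,f_e(h)$, we conclude that $\Ex\,f_e(h^*)\le\Ex\,f_e(h)$.
Moreover, $(h^*,\tau^*)$ and $(h,\tau)$ agree on both ends of $e$ with
probability at least $1-4\delta$. By~\eqref{eq:12}, a special link therefore
fulfills
\begin{equation}\label{eq:trunc}
\Ex\,F_e(h^*,\tau^*)\le\Ex\,F_e(h,\tau)+96\delta.
\end{equation}

\paragraph{Sorting.}
Take independent samples $(h_1,\tau_1),\dots,(h_N,\tau_N)$ of $(h^*,\tau^*)$,
and independent uniform shifts $s_1,\dots,s_N\in[0,K)$. For $j\in\Z$, call the
function $h_i+s_i+jK$ a \emph{sheet} of sample $i$. Almost surely, no two
sheets have the same value at any node. The function
\[
\nu_v(\eta)=\sum_{i=1}^N\Bigl\lfloor\frac{\eta-h_i(v)-s_i}{K}\Bigr\rfloor
\]
increases by one whenever $\eta$ reaches the value of a sheet at $v$. The
\emph{rank} of a sheet at $v$ is $\nu_v$ applied to its value. For $t\in\Z$,
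let $y_t(v)$ be the value of the sheet of rank $t$ at $v$. Then
$y_t(v)\le\eta$ if and only if $\nu_v(\eta)\ge t$, and $y_{t+N}=y_t+K$. At each
node, the ranks $0,\dots,N-1$ contain exactly one sheet of each sample.

Choose $t\in\{0,\dots,N-1\}$ uniformly and let $y=y_t$. A hub $v$ gets the type
$\sigma(v)=\tau_i(v)$ if its sheet of rank $t$ belongs to sample $i$. The types
depend on the shifts only through polynomially many comparisons, so the random
bits of the shifts can be generated on demand.

For (a), let $\bar h=\frac1N\sum_ih_i$. The equation $\nu_v(y_t(v))=t$ implies
$0\le y_t(v)-\bar h(v)\le3K=\delta^2R$. By independence,
$\Ex\,|\bar h(v)-x(v)|\le(2R/\delta)/\sqrt N=\delta^2R$. So
$\Ex\,|y(v)-x(v)|\le2\delta^2R$, and Markov's inequality yields~(a).

For (b), we show that sorting does not increase the base costs. Let $u,v\in C$
and $\gamma\in\mathbb R$. The number of $t\in\Z$ with
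$y_t(u)+\gamma\le\eta<y_t(v)$ is $(\nu_u(\eta-\gamma)-\nu_v(\eta))^+$.
Integrating over one period gives
\[
\sum_{t=0}^{N-1}\bigl(y_t(v)-y_t(u)-\gamma\bigr)^+
=\int_0^K\bigl(\nu_u(\eta-\gamma)-\nu_v(\eta)\bigr)^+\,\mathrm d\eta .
\]
The integrand is at most the sum of the positive parts of the $N$ differences
of floors. By the same identity for a single sample, the $i$-th of these
integrates to $(h_i(v)-h_i(u)-\gamma)^+$. Each base cost is a sum of such
terms, possibly with $u$ and $v$ exchanged. Hence,
\begin{equation}\label{eq:sort}
\textstyle\sum_{t=0}^{N-1}f_e(y_t)\le\sum_{i=1}^Nf_e(h_i),
\end{equation}
which proves (b).

For (c), let $e=(u,v)$ be special. Say that samples $i<j$ \emph{cross} on $e$
if $\lfloor(h_i+s_i-h_j-s_j)/K\rfloor$ has different values at $u$ and $v$.
Over the choice of the shifts, this has probability at most
\[
|z_e(h_i)-z_e(h_j)|/K\le\bigl(f_e(h_i)+f_e(h_j)\bigr)/K.
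\]
So some pair crosses with probability at most
$(N^2/K)\,\Ex\,f_e(h^*)\le\delta\,\Ex\,f_e(h)$.

If no pair crosses, then each sheet has the same rank at $u$ and at $v$. In
this case, the average of $F_e(y,\sigma)$ over $t$ equals
$\frac1N\sum_iF_e(h_i,\tau_i)$. In any case, it exceeds this value by at most
$24$, by \eqref{eq:12} and~\eqref{eq:sort}. Thus,
$\Ex\,F_e(y,\sigma)\le\Ex\,F_e(h^*,\tau^*)+24\delta\,\Ex\,f_e(h)$. Now (c)
follows from \eqref{eq:trunc} and~\eqref{eq:12}.
\qed
\end{proof}

\begin{lemma}\label{lem:round}
Let $p=(x,c)$ be a rational point. Within the expected time of
Theorem~\ref{thm:main}, one can compute a separating inequality for $p$ or a
representation with at most $\sum_ec_e+O(\delta)\sum_e\tilde c_e$ bends.
\end{lemma}
\begin{proof}
Write $w_e=w_e(p)$. Partition $H$ by (T3) and apply Lemma~\ref{lem:cluster} to
each cluster. If this gives a separating inequality, we are done. Otherwise,
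apply Lemma~\ref{lem:average} to each cluster. This defines heights $y$ and
types $\sigma$ on all of $V$. We output the representation that
Lemma~\ref{lem:solutions} computes from $\sigma$ and $I=[-R,\Lambda+R]$.

Call an edge \emph{internal} if its ends are in the same cluster, and a
\emph{boundary edge} otherwise. For a fixed partition, the two lemmas give
\begin{equation}\label{eq:internal}
\sum_{e\text{ internal}}\Ex\,F_e(y,\sigma)
\le\sum_{e\text{ internal}}\bigl(c_e+O(\delta)\,\tilde c_e\bigr).
\end{equation}
We now let $y$ fade to $x$ near the boundary edges. For a node $v$ in a cluster
$C$, let
\[
\lambda(v)=\min\bigl\{\delta R,\ \tfrac12\operatorname{dist}_w(v,V\setminus C)\bigr\},
\]
and let $\hat y(v)$ be the median of $y(v)$, $x(v)-\lambda(v)$, and
$x(v)+\lambda(v)$. The output has at most $\cost(\hat y,\sigma)$ bends.

\paragraph{Internal Edges.}
Let $e=(u,v)$ be internal. Then $|\lambda(u)-\lambda(v)|\le w_e/2$. The median
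is monotone and commutes with adding a constant. So $z_e(\hat y)$ lies between
the minimum and the maximum of $z_e(y)$, $z_e(x-\lambda)$, and
$z_e(x+\lambda)$. By convexity and~\eqref{eq:W2}, we get
$f_e(\hat y)\le f_e(y)+4\tilde c_e$. Since $\tilde c_e\ge13$ on special links,
\eqref{eq:12} implies
\[
F_e(\hat y,\sigma)\le F_e(y,\sigma)+6\tilde c_e.
\]
The extra term is needed only if $\hat y\ne y$ at an end of $e$. This requires
$|y-x|>\delta R$ or $\lambda<\delta R$ at that end. By
Lemma~\ref{lem:average}(a) and (T3), these events have probability at most
$2\delta$ and $2\beta\delta$, respectively. So the expected extra cost is
$O(\delta)\,\tilde c_e$.

\paragraph{Boundary Edges.}
By (T3), an edge $e=(u,v)$ is a boundary edge with probability at most
$\beta w_e/R$. In this case, $w_e>0$ and
\[
|z_e(\hat y)-z_e(x)|\le\lambda(u)+\lambda(v)\le\min\{w_e,2\delta R\}.
\]
By convexity and~\eqref{eq:W2},
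$f_e(\hat y)\le f_e(x)+(2\delta R/w_e)\cdot4\tilde c_e$. With \eqref{eq:12}
and~\eqref{eq:base}, we obtain
\[
F_e(\hat y,\sigma)\le c_e+8\delta R\,\tilde c_e/w_e+24\cdot[e\text{ special}].
\]
Special links have $w_e=\tilde c_e$. So the expected excess over $c_e$ is at
most $(8\beta\delta+24\beta/R)\,\tilde c_e=O(\delta)\,\tilde c_e$.

\medskip
Let $Z$ be the number of bends of the output, or $0$ if we found a separating
inequality. By \eqref{eq:internal} and the two cases above,
$\Ex\,Z\le B^*:=\sum_ec_e+O(\delta)\sum_e\tilde c_e$. By Markov's inequality,
$Z\le(1+\delta)B^*$ with probability at least $\delta/2$. We repeat the
procedure until this happens.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
For $B=0,1,2,\dots$, run the ellipsoid method on the constraints
\eqref{eq:base} and $\sum_ec_e\le B$. If a query fulfills them, apply
Lemma~\ref{lem:round}. Stop as soon as a representation is found. By~(T4), each
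run ends after polynomially many queries, either with a representation or with
an infeasible system.

By Lemma~\ref{lem:solutions}, some solution point has $\sum_ec_e\le\OPT$, and
it fulfills all separating inequalities. So we stop with $B\le\OPT$, and the
number of bends is at most
\[
\OPT+O(\delta)\,(\OPT+|S|).
\]
In variant~(a), every hub $v$ has $\deg(v)\le5(\deg(v)-4)$, so $|S|\le5\,\OPT$
by~\eqref{eq:lower}. In variant~(b), $|S|\le3m$. The running time is dominated
by polynomially many applications of Lemma~\ref{lem:cluster}, each of which
takes $m^{O(M)}$ or $m^{O(R)}$ time, respectively.
\qed
\end{proof}

\begin{corollary}\label{cor:dense}
For every $\eta>0$, Kandinsky bend minimization has a randomized
polynomial-time approximation scheme on plane graphs with $m\ge(2+\eta)n$. In
particular, it has one on triangulations.
\end{corollary}
\begin{proof}
By~\eqref{eq:lower}, $\OPT\ge2m-4n\ge\frac{2\eta}{2+\eta}\,m$. Apply
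Theorem~\ref{thm:main}(b).
\qed
\end{proof}

\section{Confluent and (Quasi-)Upward Drawings}\label{sec:pcod}

A plane digraph has a PCOD if and only if it is \emph{4-modal}, i.e., incoming
and outgoing edges alternate at most four times around each vertex. In that
case, a PCOD of split complexity at most two can be computed in linear
time~\cite{cd}.

In our notation, the confluent orthogonal representations of
\cite[Sect.~3]{cd} are the Kandinsky representations in which all rotations are
odd and $a(d)$ is even exactly if $d$ and $d'$ belong to two incoming or two
outgoing edges. Every PCOD yields such a representation with no more bends on
any edge. Conversely, every such representation can be drawn in polynomial time
as a PCOD with the specified angles and bends~\cite{cd}. We show that these
parity conditions make the problem convex.

\begin{theorem}\label{THEO:pcod}\label{thm:pcod}
Given a 4-modal plane digraph and $s\in\{0,1,\dots,\infty\}$, one can compute
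in polynomial time a PCOD with the fewest bends among those of split complexity
at most $s$, or report that there is none. The same holds for quasi-upward and
for upward PCODs. In particular, the minimum split complexity can be computed
in polynomial time in all three cases.
\end{theorem}
\begin{proof}
As the reference, take the representation of a PCOD of split complexity at most
two. Normalize the heights of another representation such that $\theta(d)$,
taken modulo four, is the number of counter-clockwise quarter turns by which
$d$ differs from its direction in the reference. Then the PCODs are described
by the representations with even heights. For each dart, we use the even
variables $\theta(d)$,
\[
\lo(d)=\theta(d)-2\,[\kappa(d)=-1],\quad\text{and}\quad
\hi(d)=\theta(d)+2\,[\kappa(d)=1].
\]
Even integers have this form if and only if
$\lo(d)\le\theta(d)\le\hi(d)\le\lo(d)+2$. The conditions $a(d)\ge0$ and (iii)
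become
\[
a_0(d)+\theta(d')-\theta(d)\ge0\quad\text{and}\quad
a_0(d)+\hi(d')-\lo(d)\ge1.
\]
Let
\[
X(d)=\rho_0(d)+\hi(\bar d)-\lo(d)
=\rho(d)+2\,[\kappa(\bar d)=1]+2\,[\kappa(d)=-1].
\]
By~\eqref{eq:edge}, the edge of $d$ has $\max\{X(d),X(\bar d)\}$ bends. Both
$X(d)$ and $X(\bar d)$ are odd, and their sum is between $0$ and $4$. So their
maximum is at least $1$ and their minimum is at most $1$. The number of bends
is therefore
\[
1+(X(d)-1)^++(X(\bar d)-1)^+,
\]
and the split complexity is at most $s$ if and only if $X(d)\le2s+1$ for all
darts. Thus, the objective and all constraints have the form required by~(T1).

\paragraph{Quasi-Upward PCODs.}
In addition, the dart $d$ at the tail of each edge must point to the top. This
prescribes $\theta(d)$ modulo four and is a condition on a single variable.

\paragraph{Upward PCODs.}
In addition to the previous condition, an upward edge has $\rho(d)=\pm1$, and
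its last bend is a left turn if and only if $\rho(d)=1$. So
$\kappa(\bar d)\in\{0,-\rho(d)\}$. These requirements are equivalent to
\[
\rho_0(d)+\hi(\bar d)-\theta(d)\le1\quad\text{and}\quad
\rho_0(d)+\lo(\bar d)-\theta(d)\ge-1.
\]
They are also sufficient. Indeed, for $\rho(d)=1$, the sequence of left (L) and
right (R) turns specified by~\eqref{eq:edge} is L, LRL, or RLL. None of these
leads downward. The case $\rho(d)=-1$ is symmetric.

\medskip
It remains to bound the heights. Suppose that the constraints are feasible for
$s=\infty$. Then some feasible solution has $O(1)$ bends per edge. For upward
PCODs, we just saw this. Otherwise, we can make all heights bounded by adding
the same multiple of four to the variables at each vertex. So for $s=\infty$ an
optimal solution has $O(m)$ bends. It remains optimal unless $s=O(m)$, and then
every feasible solution has $O(m)$ bends per edge. In both cases, the heights
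can be restricted to an interval of polynomial length, and (T1) applies.
\qed
\end{proof}

\section{Conclusion and Future Work}

We showed that the minimum number of bends in a Kandinsky drawing of a plane
graph can be approximated arbitrarily well in quasi-polynomial time. In
polynomial time, we obtained the ratio $\frac32$ and the bound
$(1+\eps)\OPT+\eps m$. For PCODs with a fixed embedding, both the number of
bends and the split complexity can be minimized exactly.

We did not obtain a polynomial-time approximation scheme for all plane graphs,
and this is the main open question. The only superpolynomial step is
variant~(a) of Lemma~\ref{lem:cluster}, where the load accumulates over
logarithmically many levels. Our schemes are of theoretical interest only, so
it would also be useful to know whether a practical algorithm can beat the
ratio $\frac32$.

\end{document}
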